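\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\dr}{\partial}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\dv}{\mathrm{div}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{Maximal surfaces and particles of arbitrary mass in AdS 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study globally hyperbolic maximal compact anti-de Sitter 3-manifolds with particles, that is, with cone singularities of angles $\theta_1,\dots,\theta_n$ along time-like lines. Krasnov and Schlenker asked whether such a manifold contains a unique maximal surface, and whether that surface is a leaf of a foliation by constant mean curvature (CMC) surfaces. This was known for angles less than $\pi$, under an additional convexity hypothesis.

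We answer both questions for all angles in $(0,2\pi)$, with no convexity hypothesis. There is always at most one maximal surface, and the manifolds containing one are parameterized by the whole cotangent bundle of Teichm\"uller space. Every manifold with the given angles contains a maximal surface if and only if $\theta_i+\theta_j\leq 2\pi$ for all $i\neq j$, and the same condition governs the existence of CMC foliations. It follows that the convexity hypothesis is automatic for angles less than $\pi$, which answers a question of Bonsante and Schlenker.
\end{abstract}

\tableofcontents

\section{Introduction, results}

We first state the results in geometric terms, and then say briefly what they mean for 3d gravity.

\subsection{A mathematical introduction}

\paragraph{Maximal surfaces and particles.}

A globally hyperbolic maximal compact (GHMC) anti-de Sitter (AdS) 3-manifold has a unique foliation by CMC surfaces, and one leaf is maximal \cite{BBZ}. Krasnov and Schlenker \cite{KS} used this leaf to parameterize those manifolds by the cotangent bundle of Teichm\"uller space. They then allowed $n$ particles with cone angles less than $\pi$, and showed that maximal surfaces in germs of such cone-manifolds are parameterized by $T^*\cT_{g,n}$ \cite[Theorem 5.11]{KS}.

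To pass from surfaces to 3-manifolds, one has to know whether every GHMC cone-manifold contains a unique maximal surface. This is Question 5.7 of \cite{KS}, asked there both for angles less than $\pi$ and for angles less than $2\pi$. Question 5.8 asks whether a maximal surface, when it exists, belongs to a CMC foliation.

\paragraph{Earlier answers.}

The known answers assume that all angles are less than $\pi$ and that the manifold is {\it convex}, meaning that it contains a locally convex Cauchy surface. Under these two hypotheses, Bonsante and Schlenker \cite{BS} parameterized the manifolds by $\cT_{g,n}\times\cT_{g,n}$, Toulisse \cite{Tou} found the maximal surface, and Chen and Tamburelli \cite{CT} found the CMC foliation. All three papers leave open whether convexity is automatic. For angles up to $2\pi$, Barbot, Bonsante and Schlenker \cite{BBS1,BBS2} described collisions of particles and gave a local description of the moduli spaces.

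\paragraph{The full range of angles.}

Let $\Sigma$ be a closed oriented surface of genus $g$, with a set $P=\{x_1,\dots,x_n\}$ of marked points. Throughout the paper $\theta_1,\dots,\theta_n\in(0,2\pi)$, and
\begin{equation}\label{eq:chi}
\chi(\Sigma)-\sum_i\Big(1-\frac{\theta_i}{2\pi}\Big)<0~.
\end{equation}
This always holds if $g\geq 2$, the case considered in \cite{KS}. We call $\cM_{g,n}(\theta)$ the set of GHMC AdS metrics on $\Sigma\times\R$ with angle $\theta_i$ along $\{x_i\}\times\R$, up to isotopy. Maximal and CMC surfaces are closed, space-like and orthogonal to the singular lines.

\begin{thm}\label{tm:main}
Each $M\in\cM_{g,n}(\theta)$ contains at most one maximal surface. The conformal class and the second fundamental form of that surface identify the set of manifolds which contain one with the whole of $T^*\cT_{g,n}$. Moreover the following are equivalent.
\begin{enumerate}
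\item $\theta_i+\theta_j\leq 2\pi$ for all $i\neq j$.
\item Every $M\in\cM_{g,n}(\theta)$ contains a maximal surface, so that $T^*\cT_{g,n}$ parameterizes $\cM_{g,n}(\theta)$.
\item Every $M\in\cM_{g,n}(\theta)$ which contains a maximal surface is foliated by CMC surfaces.
\end{enumerate}
When they hold, the mean curvature of the leaves takes each real value exactly once.
\end{thm}

Condition (1) holds if all angles are at most $\pi$. It also holds for a single particle of any angle. When it fails, Theorem \ref{tm:foliation} still decides which individual manifolds have CMC surfaces of all mean curvatures: they are those in which no two particles collide.

\paragraph{Convexity.}

The maximal surface is obtained without convexity, and can then be used to prove it.

\begin{cor}\label{cr:convex}
If all angles are less than $\pi$, every $M\in\cM_{g,n}(\theta)$ is convex. The parameterization by $\cT_{g,n}\times\cT_{g,n}$ of \cite{BS} therefore applies to all of $\cM_{g,n}(\theta)$.
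\end{cor}

\paragraph{The method.}

Without convexity there are no barriers to start from, so we construct them. Any Cauchy surface in a suitable class solves $H=F_0$ for a function $F_0$ which is non-decreasing in time, and we follow the solutions of $H=F_0-s$ as $s$ grows. Monotone prescribed mean curvatures appear in \cite{EH}, and the continuation of CMC surfaces in the absence of particles in \cite{AMT}.

The main point is to keep these surfaces from reaching the boundary of $M$. Away from the particles this follows from a curvature estimate and from the maximality of $M$. As a consequence the surfaces cannot collapse. By the Gauss--Bonnet formula, a small ball in a non-collapsed surface contains total curvature less than $2\pi$, so under condition (1) it contains only one particle. A conformal estimate then controls the surface at that particle. Sections 2 and 3 contain the tools, section 4 the parameterization, section 5 the estimates, and section 6 the counterexamples.

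\subsection{Physics introduction}

A particle of angle $\theta$ has mass proportional to $2\pi-\theta$. The Hamiltonian description in \cite{KS} is restricted to heavy particles, because the principal curvatures of a maximal surface generally diverge at a particle with $\theta>\pi$. This divergence breaks the equidistant foliation, but it does not prevent the reconstruction of the spacetime. For flat open universes, the maximal slicing was already used with light particles, see \cite{CMS}. Theorem \ref{tm:main} says that, for closed AdS universes, $T^*\cT_{g,n}$ is the whole phase space and the mean curvature is a global time exactly when any two particles have a total angle deficit of at least $2\pi$.

\section{Surfaces in AdS cone-manifolds}

\subsection{Some background information}

\paragraph{Cone-manifolds.}

For $\theta\in(0,2\pi]$, let $H^2_\theta$ be the cone with metric $h=d\rho^2+\sinh^2\rho\,d\phi^2$, $\phi\in\R/\theta\Z$. Let $AdS^3_\theta$ be $H^2_\theta\times\R$ with the metric
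$$ h-V^2d\sigma^2~,\qquad V=\cosh\rho~. $$
We set $\beta=1-\theta/2\pi$. In a conformal coordinate $z$ centered at the apex, $h$ is $|z|^{-2\beta}|dz|^2$ times a positive H\"older function, and $\rho$ is comparable to $|z|^{1-\beta}$.

An AdS cone-manifold is an oriented and time-oriented manifold locally modelled on these spaces. Causal curves are allowed to meet the singular lines. A {\it Cauchy surface} is a closed surface which each inextendible causal curve meets exactly once. The manifold is globally hyperbolic if it has a Cauchy surface, and GHMC if it has no proper extension with the same Cauchy surface.

\begin{thm}[{\cite[Proposition 6.24]{BBS1}}]\label{tm:ext}
A globally hyperbolic AdS cone-manifold has a GHMC extension, which is unique up to isometry.
\end{thm}

Thus, if $M$ is GHMC and $N$ is globally hyperbolic, a germ of isometry along Cauchy surfaces of $N$ and $M$ extends to an embedding of $N$ in $M$.

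\paragraph{Time functions.}

\begin{lemma}\label{lm:time}
Let $M$ be globally hyperbolic. There is a proper function $t:M\to\R$ whose level sets are Cauchy surfaces, which is smooth with time-like gradient outside the singular lines, and which near each singular line is a smooth function of $\sigma$ with positive derivative. The same holds on the open region between two disjoint Cauchy surfaces.
\end{lemma}

\begin{proof}
Use $(z,\sigma)$ as smooth coordinates near the lines. The future cones then form a closed cone field, reduced to a ray along each line, with the same causal curves as $M$. It is globally hyperbolic in the sense of cone fields \cite{Min}, and so is the causally convex region between two Cauchy surfaces. By \cite[Theorem 3]{BeS}, such a cone field has a smooth function $t'$ with $dt'>0$ on the cones, which tends to $\pm\infty$ along inextendible causal curves.

Near a line we have $\dr_\sigma t'>0$. The horizontal gradient of $t'$ has $h$-norm $O(|z|^\beta)$, and $t'(z,\sigma)-t'(0,\sigma)=O(|z|)=o(\rho)$. So we can replace $t'$ by $t'(0,\sigma)$ near the line, with a cut-off in a thin enough tube. This changes $t'$ by less than $1$ and keeps its gradient time-like.
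\end{proof}

We fix such a $t$, and identify $M$ with $\Sigma\times\R$ by its gradient lines. Let $T$ be the future unit normal to its level sets. Tensors on $M$ are measured with the Riemannian metric associated to $T$. On each {\it slab} $\{|t|\leq a\}$, all covariant derivatives of $t$ and $T$ are bounded.

A closed connected space-like surface projects to $\Sigma$ as a covering whose sheets are ordered by $t$, so it is a graph. Causal curves can only cross it upwards, so it is a Cauchy surface.

\subsection{Surfaces near the singular lines}

\paragraph{Definitions.}

A space-like surface is assumed smooth outside the singular lines, and near each of them it is the graph $\sigma=u$ of a continuous function. It is {\it orthogonal} to the line if $u-u(0)=o(\rho)$. It is {\it uniformly space-like} there if $\sup V|\nabla u|<1$.

We call $\nu$ the future unit normal, $I$ the induced metric, $B=\bar\nabla\nu$ the shape operator and $\II=I(B\cdot,\cdot)$, where $\bar\nabla$ is the connection of $M$. The eigenvalues of $B$ are $H\pm k$, with $k\geq 0$. The Gauss equation and the mean curvature equation of a graph are
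\begin{equation}\label{eq:basic}
K=k^2-1-H^2~,\qquad \dv_h\bigg(\frac{V^2\nabla u}{\sqrt{1-V^2|\nabla u|^2}}\bigg)=2VH~.
\end{equation}
Our Laplacian is $\Delta=\dv\nabla$. A {\it CMC-$H$ surface} is a closed connected space-like surface, orthogonal to the singular lines, with constant mean curvature $H$. It is {\it maximal} if $H=0$. We do not require $k$ to be bounded, see Remark \ref{rk:bounded}.

\begin{df}
A space-like surface is {\bf regular} if its mean curvature extends continuously to the singular points and if, near each of them,
$$ |\nabla u|+\rho|\nabla^2u|+\rho^2|\nabla^3u|=O(\rho^\alpha)\quad\mbox{for some }\alpha>0~. $$
A function $F$ on $M$ is {\bf admissible} if it is non-decreasing along future causal curves, smooth outside the singular lines, and a smooth function of $\sigma$ near each of them.
\end{df}

The level sets of $t$ are regular, and constants are admissible.

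\paragraph{A gradient estimate.}

The next lemma is a form of the estimates of Gerhardt \cite{Ger} and Bartnik \cite{Bar}. We set $v=-\langle T,\nu\rangle$.

\begin{lemma}\label{lm:tilt}
Let $S$ be a space-like surface in constant curvature. Let $T$ be a future unit time-like field and $\tau$ a function, defined near $S$. Suppose that $S\cap\{\tau\geq0\}$ is compact, that $v\to1$ at its singular points, and that on this set:
\begin{itemize}
\item $\tau$ and the first two covariant derivatives of $\tau$ and $T$ are bounded by $C$, and $\langle\bar\nabla\tau,\bar\nabla\tau\rangle\leq-1/C$;
\item $|H|\leq C$ and $|\nabla H|\leq Cv$.
\end{itemize}
Then $v\leq C'\tau^{-\mu}$ where $\tau>0$, with $C'$ and $\mu$ depending only on $C$.
\end{lemma}

\begin{proof}
Let $\lambda=|H|+k$. The normal and the unit tangent vectors of $S$ have norm at most $2v$. Differentiating $v$ twice and using the Codazzi equation gives
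$$ |\nabla v|\leq\lambda v+Cv^2~,\qquad \Delta v\geq|B|^2v-2\langle T,\nabla H\rangle-C\lambda v^2-Cv^3~. $$
Since $|B|^2\geq2\lambda^2-C\lambda$, it follows that $\Delta\log v\geq\frac12|\nabla\log v|^2-Cv^2$.

On $S$ we have $|\Delta\tau|\leq Cv^2$, and $|\nabla\tau|^2\geq v^2/C$ when $v$ exceeds some $v_0>1$. Suppose that $v>v_0$ at a maximum of $v\tau^\mu$. This point is not singular, $\nabla\log v=-\mu\nabla\tau/\tau$ there, and
$$ 0\geq\Big(\frac{\mu^2}2-\mu\Big)\frac{v^2}{C\tau^2}-Cv^2-\frac{C\mu v^2}{\tau}~. $$
This is false for $\mu$ large, because $\tau\leq C$. So $v\leq v_0$ at the maximum.
\end{proof}

For $r\leq1$, let $U_r$ be the cylinder $\{\rho<r,\ |\sigma|<r\}$ in $AdS^3_{2\pi}$, with $T=\dr_\sigma/V$.

\begin{cor}\label{cr:tilt}
\begin{enumerate}
\item Let $S\subset\{t\geq-a\}$ be a regular Cauchy surface with $|H|\leq C$ and $|\nabla H|\leq Cv$ on $\{t\leq a+1\}$. Then $v$ is bounded on $S\cap\{t\leq a\}$ in terms of $M$, $a$ and $C$.
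\item Consider a space-like graph over the base of $U_r$, with $|u|\leq r/100$, $|H|\leq C$ and $|\nabla H|\leq Cv$. Then $v$ is bounded on $\{\rho\leq r/2\}$ in terms of $C$ only.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $\tau=a+1-t$. For (2) rescale lengths by $1/r$, and take $\tau=\sigma/r+1/10-\rho^2/(5r^2)$.
\end{proof}

\paragraph{Regularity.}

\begin{lemma}\label{lm:reg}
Let $S$ be a space-like surface with $H=F$, where $F$ is admissible. If $S$ is orthogonal to the singular lines, or uniformly space-like near them, then it is regular.
\end{lemma}

\begin{proof}
If $S$ is orthogonal, Corollary \ref{cr:tilt}(2) applies to cylinders of radius a small multiple of $\rho$, and shows that $S$ is uniformly space-like. Equation (\ref{eq:basic}) is then uniformly elliptic. Interior estimates on balls of radius comparable to $\rho$ give
\begin{equation}\label{eq:scale}
\rho^{j-1}|\nabla^ju|\leq C_j\qquad(j\geq1)~.
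\end{equation}

We now adapt the classical two-dimensional argument of Morrey and Nirenberg \cite[Chapter 12]{GT}. Let $W=\nabla u$, and let $J$ be the rotation by a right angle. Ellipticity gives $|\nabla W|^2\leq-C\det\nabla W+C$. The form $\det(\nabla W)\,da$ differs from the differential of $\frac12\langle JW,\nabla W\rangle$ by a bounded multiple of $da$. Hence
$$ \int_{r'<\rho<r}|\nabla W|^2\leq C\int_{\rho=r}|W||\nabla W|+C\int_{\rho=r'}|W||\nabla W|+Cr^2~. $$
By (\ref{eq:scale}) the right-hand side is bounded, so $\cE(r)=\int_{\rho<r}|\nabla W|^2$ is finite.

Parallel transport around $\{\rho=r\}$ is a rotation of angle close to $\theta$, and $\theta\notin2\pi\Z$. Therefore
\begin{equation}\label{eq:twist}
\sup_{\rho=r}|W|\leq C\int_{\rho=r}|\nabla W|~.
\end{equation}
So the boundary integral at radius $r$ is at most $Cr\cE'(r)$. It tends to $0$ along a sequence of radii, because $\cE$ is finite. We obtain $\cE(r)\leq Cr\cE'(r)+Cr^2$, and so $\cE(r)=O(r^\epsilon)$ for some $\epsilon>0$. Interpolation with (\ref{eq:scale}) gives the required bounds on $\nabla^2u$ and $\nabla^3u$. The bound on $\nabla u$ then follows from (\ref{eq:twist}).
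\end{proof}

In particular all CMC surfaces are regular.

\paragraph{Conformal coordinates.}

On a regular surface, $|z|^{2\beta}I$ is a H\"older continuous Riemannian metric in the conformal coordinate of $H^2_\theta$. Such a metric has $C^{1,\epsilon}$ isothermal coordinates. So there is a new coordinate, still called $z$, in which
\begin{equation}\label{eq:conf}
I=e^{2\varphi}|z|^{-2\beta}|dz|^2
\end{equation}
with $\varphi$ continuous. Where $H$ is constant, the Codazzi equation says that $\II=HI+\mathrm{Re}(q\,dz^2)$ with $q$ holomorphic. Since $\int|q|\,dx\,dy=\int k\,da<\infty$, $q$ has at most a simple pole at $0$. With $\Delta_0$ the flat Laplacian, the Gauss equation is
\begin{equation}\label{eq:gauss}
\Delta_0\varphi=(1+H^2)e^{2\varphi}|z|^{-2\beta}-|q|^2e^{-2\varphi}|z|^{2\beta}~.
\end{equation}
The following converse holds even when $k$ is unbounded.

\begin{lemma}\label{lm:graph}
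Suppose that $\varphi$, a holomorphic $q$ and a constant $H$ satisfy (\ref{eq:gauss}) on $0<|z|<1$, and that $|\varphi|$, $|zq|$ and $|H|$ are at most $C$. Then a neighbourhood of $0$ is realized in $AdS^3_\theta$, uniquely up to isometry, as a regular graph over $\{\rho<r_1\}$ with $V|\nabla u|\leq1/2$. The radius $r_1\in(0,1]$ depends only on $C$ and $\theta$.
\end{lemma}

\begin{proof}
We have $|\Delta_0\varphi|\leq C|z|^{\epsilon-2}$ for some $\epsilon\in(0,1)$. The Newton potential then shows that $|\nabla_0\varphi|\leq C|z|^{\epsilon-1}$ on $|z|<1/2$. Also $k\leq C|z|^{2\beta-1}$.

On the universal cover of the punctured disk, set $\zeta=e^{\varphi(0)}z^{1-\beta}/(1-\beta)$, so that $I=e^{2(\varphi-\varphi(0))}|d\zeta|^2$. The fundamental theorem of surface theory immerses this cover in the quadric $AdS^3\subset\R^{2,2}$. Let $\Phi\in O(2,2)$ be the frame made of the position, the two unit coordinate vectors of $\zeta$, and $\nu$. The bounds above give
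$$ |\Phi^{-1}d\Phi|\leq C|\zeta|^{\alpha-1}|d\zeta|\quad\mbox{for some }\alpha>0~. $$
So $\Phi$ has a limit $\Phi_0$ along rays, the same for all rays, and $\Phi_0^{-1}\Phi$ is within $C|\zeta|^\alpha$ of the identity.

The deck transformation multiplies $\zeta$ by $e^{i\theta}$. Its holonomy is therefore the rotation of angle $\theta$ about the geodesic directed by the limit of $\nu$. In coordinates $(\rho e^{i\phi},\sigma)$ about this geodesic, the immersion is $(\zeta,0)+O(|\zeta|^{1+\alpha})$, with the corresponding estimate on its differential. So it descends to an embedding in $AdS^3_\theta$, onto a graph as claimed. This graph is regular by Lemma \ref{lm:reg}. Any other realization develops to the same immersion up to an isometry, and has the same limit frame, which proves uniqueness.
\end{proof}

\paragraph{Using maximality.}

The next lemma shows that a local extension of a Cauchy surface is automatically contained in $M$.

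\begin{lemma}\label{lm:lens}
Let $S$ be a regular Cauchy surface in a GHMC manifold $M$, and let $\Omega\subset S$ be open. Let $W$ be a neighbourhood of $\Omega\times\{0\}$ in $\Omega\times\R$, with an AdS cone metric whose vertical lines are time-like and whose singular lines are vertical. Suppose that the germ of $W$ along $\Omega\times\{0\}$ is isometric to that of $M$ along $\Omega$.

Let $\psi\geq0$ be a compactly supported Lipschitz function on $\Omega$, such that the graphs of $\lambda\psi$, $|\lambda|\leq1$, lie in $W$ and are uniformly space-like. Then the isometry extends to an embedding in $M$ of a neighbourhood of $\{(y,r):|r|\leq\psi(y)\}$.
\end{lemma}

\begin{proof}
Extend the vertical field, from a neighbourhood of the support of $\psi$, to a time-like field near $S$ tangent to the singular lines. This identifies a neighbourhood of $S$ with $S\times(-\epsilon,\epsilon)$. For $\epsilon$ small, the metrics of $M$ and $W$ together define a cone metric on $N=\{|r|<\psi+\epsilon\}\subset S\times\R$. The function $r/(\psi+\epsilon):N\to(-1,1)$ is proper and increases along causal curves. So $S$ is a Cauchy surface of $N$, and Theorem \ref{tm:ext} applies.
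\end{proof}

\section{Surfaces of prescribed mean curvature}

\subsection{Comparison}

\begin{lemma}\label{lm:compare}
Let $S_-$ and $S_+$ be Cauchy surfaces, such that $S_+$ meets the chronological future of $S_-$. There is a future causal curve from $S_-$ to $S_+$ of maximal length $L>0$. If the surfaces are regular near its endpoints $y_\pm\in S_\pm$, then
$$ H(y_+)\leq H(y_-)-cL~, $$
where $c>0$ depends only on the angles.
\end{lemma}

\begin{proof}
Parameterized by $t$, the causal curves from $S_-$ to $S_+$ are equi-Lipschitz. In the local models the length of a curve $(x,\sigma)$ is $\int(V^2\dot\sigma^2-|\dot x|^2)^{1/2}$, which is upper semi-continuous. So a maximizer $\gamma$ exists. It is geodesic outside the singular lines.

Suppose that $\gamma$ enters or leaves a singular line transversally. If this happens at an interior point, the two adjacent segments lie in a wedge of angle at most $\theta/2<\pi$. They form a corner in that wedge, so $\gamma$ can be lengthened. If it happens at an endpoint, the surface is orthogonal to the line there. Moving the endpoint radially along the surface then lengthens $\gamma$ to first order. Hence $\gamma$ either lies in a singular line, or is a time-like geodesic disjoint from the lines. In the second case it is orthogonal to $S_\pm$.

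In both cases a tube around $\gamma$ is isometric to a tube around the axis of some $AdS^3_\theta$, with $\theta\leq2\pi$. The surfaces are graphs $u_\pm$, with $\nabla u_\pm\to0$ at the axis. Let $w=u_+-u_-$. Vertical segments are causal, so $w(0)=L$ and $Vw\leq L$. Subtracting the two equations (\ref{eq:basic}) gives
\begin{equation}\label{eq:diff}
\dv(a\nabla w)=2V(H_+-H_-)~,
\end{equation}
with $a$ close to the identity. This holds weakly across the axis, because the gradients are bounded. In the coordinate $\rho e^{2\pi i\phi/\theta}$ it is a uniformly elliptic equation with measurable coefficients. By \cite[Theorem 8.16]{GT},
$$ L=w(0)\leq\frac{L}{\cosh r}+Cr^2\sup_{\rho<r}\max(H_--H_+,0)~. $$
Letting $r\to0$ proves the lemma.
\end{proof}

\begin{cor}\label{cr:compare}
Let $F$ be admissible, and let $S_1,S_2$ be regular Cauchy surfaces with $H\geq F$ on $S_1$ and $H\leq F$ on $S_2$. Then $S_1$ is in the closed past of $S_2$, and they are disjoint if one of the two inequalities is everywhere strict. In particular there is at most one regular Cauchy surface with $H=F$.
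\end{cor}

\begin{proof}
Otherwise Lemma \ref{lm:compare}, with $S_-=S_2$ and $S_+=S_1$, gives $F(y_+)<F(y_-)$, which is impossible. Disjointness follows from (\ref{eq:diff}) near a common point and the strong maximum principle \cite[Theorem 8.19]{GT}.
\end{proof}

\subsection{Deformations}

\begin{lemma}\label{lm:defo}
Let $F_\lambda$ be admissible functions depending affinely on a parameter $\lambda$ in an interval. The set of $\lambda$ for which there is a regular Cauchy surface with $H=F_\lambda$ is open, and this surface depends differentiably on $\lambda$. The set contains the limit of any convergent sequence of parameters whose surfaces stay in a slab.
\end{lemma}

\begin{proof}
For the last point, Corollary \ref{cr:tilt}(1) bounds $v$. By interior estimates a subsequence converges, smoothly outside $P$, to a uniformly space-like solution. It is regular by Lemma \ref{lm:reg}.

Now let $S$ be a solution. Choose $\alpha\in(0,1)$ smaller than its exponent of regularity and than all the $\beta_i/(1-\beta_i)$. Let $g_0$ be the metric of $\{t=0\}$, extend $\rho$ to a positive function on $\Sigma\setminus P$, and define H\"older spaces with the complete metric $\rho^{-2}g_0$. Let $\cX$ be the space of functions which are locally $C^{2,1/2}$ outside $P$, and lie in $\R+\rho^{1+\alpha}C^{2,1/2}$ near each $x_i$. Let $\cY=\rho^{\alpha-1}C^{0,1/2}$. By (\ref{eq:basic}), the map sending a graph to $H-F_\lambda$ is $C^1$ from an open subset of $\cX$ to $\cY$. We show that its differential at $S$ is invertible.

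Suppose that $w$ is bounded and that $\Delta_{g_0}w\in\cY$. In a conformal coordinate we have $|\Delta_0w|\leq C|z|^{-1-\gamma}$, where $\gamma=\beta-\alpha(1-\beta)\in(0,1)$. The Newton potential gives $|\nabla_0w|\leq C|z|^{-\gamma}$, that is, $|\nabla w|\leq C\rho^\alpha$. With the Schauder estimates we obtain
$$ \|w\|_{\cX}\leq C\big(\|\Delta_{g_0}w\|_{\cY}+\sup|w|\big)~. $$
So $\Delta_{g_0}:\cX\to\cY$ has the constants as kernel and the functions of zero mean as image. Its index is $0$.

The same estimate holds for any elliptic operator $a^{jl}\nabla^2_{jl}$ whose coefficients near $x_i$ are a positive constant times $h^{-1}$, up to an error in $\rho^\alpha C^{0,1/2}$. Indeed the error can be absorbed on a small ball. These operators form a convex set of semi-Fredholm operators, so they all have index $0$. The differential is one of them plus lower order terms, which are compact from $\cX$ to $\cY$. So it has index $0$ too.

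The normal component $f$ of an element of the kernel is bounded and solves the Jacobi equation
$$ \Delta f=\big(|B|^2+2+2\,dF_\lambda(\nu)\big)f~. $$
Since $dF_\lambda(\nu)\geq0$, $f^2$ is a bounded subharmonic function on a punctured closed Riemann surface. So it is constant, and $f=0$. The implicit function theorem now gives nearby solutions, which are regular by Lemma \ref{lm:reg}.
\end{proof}

\begin{lemma}\label{lm:start}
For $\Lambda$ large enough there is an admissible function $F_0$, with $|F_0|\leq\Lambda$, such that $F_0=\pm\Lambda$ on $\{\pm t\geq1\}$ and $H=F_0$ on $\{t=0\}$.
\end{lemma}

\begin{proof}
Let $f_0$ be the mean curvature of $\{t=0\}$. It is a function on $\Sigma$ which vanishes near $P$. Let $\Lambda>\sup|f_0|$. Let $\omega$ be a smooth non-decreasing function, equal to the identity on the range of $f_0$, and to $\pm\Lambda$ near $\pm\infty$. Take $F_0=\omega(f_0+At)$. For $A$ large, $dF_0$ is supported in $\{|t|<1\}$, where $f_0+At$ has time-like gradient.
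\end{proof}

\paragraph{Barriers.}

In section 6 we need barriers with corners. We call a Cauchy surface $S^+$ a {\it future barrier} for $H_0\in\R$ if it has the following property. Each future curve of positive length which maximizes the length from $S^+$ to its endpoint starts at a point near which $S^+$ is regular, with $H\leq H_0$. Past barriers are defined symmetrically, with $H\geq H_0$. Regular Cauchy surfaces satisfying these inequalities are barriers.

\begin{prop}\label{pr:barrier}
If a past barrier $S^-$ for $H_0$ lies strictly in the past of a future barrier $S^+$, there is a CMC-$H_0$ surface.
\end{prop}

\begin{proof}
Apply Lemmas \ref{lm:time} and \ref{lm:start} to the region between $S^-$ and $S^+$, with $\Lambda\geq|H_0|$, and extend $F_0$ by $\pm\Lambda$. Let $F_\lambda=(1-\lambda)F_0+\lambda H_0$, for $0\leq\lambda\leq1$. Then $F_\lambda\geq H_0$ in the future of $S^+$, and $F_\lambda\leq H_0$ in the past of $S^-$. By Lemma \ref{lm:compare}, all regular solutions of $H=F_\lambda$ lie between $S^-$ and $S^+$. There is one for $\lambda=0$, so by Lemma \ref{lm:defo} there is one for $\lambda=1$.
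\end{proof}

\section{CMC surfaces from $T^*\cT_{g,n}$}

A point of $T^*\cT_{g,n}$ is a pair $(c,q)$, where $c$ is a marked conformal structure on $(\Sigma,P)$ and $q$ is a holomorphic quadratic differential with at most simple poles at $P$.

\begin{thm}\label{tm:param}
Let $H\in\R$. For each $(c,q)\in T^*\cT_{g,n}$ there is a unique $M\in\cM_{g,n}(\theta)$ containing a CMC-$H$ surface with $I\in c$ and $\II=HI+\mathrm{Re}(q)$. The resulting map
$$ \ext_H:T^*\cT_{g,n}\to\cM_{g,n}(\theta) $$
is injective, and its image is the set of manifolds which contain a CMC-$H$ surface.
\end{thm}

\begin{proof}
By (\ref{eq:chi}) and Troyanov's theorem \cite{Tro}, $c$ contains a hyperbolic metric $h$ with cone angles $\theta_i$. Let $k_0=|q|/h$. For $I=e^{2w}h$, the Gauss equation is
$$ \Delta_hw=(1+H^2)e^{2w}-1-k_0^2e^{-2w}~. $$
The measures $da_h$ and $k_0^2da_h$ have densities $O(|z|^{-2\beta})$ and $O(|z|^{2\beta-2})$. Both are in $L^p$ for some $p>1$, since $0<\beta<1$. So there is a continuous $\psi\geq0$ with $\Delta_h\psi=m-k_0^2$, where $m$ is the mean of $k_0^2$. The constant $-\frac12\log(1+H^2)$ is a subsolution, and $\psi+\frac12\log(1+m)$ is a supersolution. Hence there is a bounded solution. It is unique because the right-hand side increases with $w$.

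Outside $P$, the pair $(I,\II)$ is realized by $\{r=0\}$ in the AdS metric
\begin{equation}\label{eq:normal}
-dr^2+I\big((\cos(r)E+\sin(r)B)\cdot,(\cos(r)E+\sin(r)B)\cdot\big)~,
\end{equation}
where $E$ is the identity. Near $P$ it is realized by Lemma \ref{lm:graph}. These germs are unique, so they glue to a unique germ of cone-manifold along a regular surface. A thin neighbourhood of this surface is globally hyperbolic, and Theorem \ref{tm:ext} gives a unique $M$.

Conversely, a CMC-$H$ surface is regular, so by (\ref{eq:conf}) it comes from a pair $(c,q)$ and a bounded $w$. By Corollary \ref{cr:compare} a manifold contains at most one such surface, so $\ext_H$ is injective.
\end{proof}

\begin{remark}\label{rk:bounded}
At a pole of $q$, $k$ is comparable to $|z|^{2\beta-1}$, which is bounded if and only if $\theta\leq\pi$. In \cite{KS}, bounded principal curvatures are part of the definition of a maximal surface. The two definitions agree when all angles are at most $\pi$. If $\theta_i>\pi$ and $q$ has a pole at $x_i$, then $\ext_0(c,q)$ contains no maximal surface in the stricter sense.
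\end{remark}

\section{CMC foliations}

\begin{df}
Two singular lines of $M$ {\bf collide} if there is a sequence of regular Cauchy surfaces, with $H$ and $|\nabla H|$ uniformly bounded, on which the induced distance between the two lines tends to $0$.
\end{df}

\begin{prop}\label{pr:main}
Let $M\in\cM_{g,n}(\theta)$. Suppose that no two lines with $\theta_i+\theta_j>2\pi$ collide. Let $F_0$ be as in Lemma \ref{lm:start}. Then for each $s\geq0$ there is a regular Cauchy surface $S_s$ with $H=F_0-s$.
\end{prop}

By Lemma \ref{lm:defo}, $S_s$ exists for $s$ in a maximal interval $[0,s_*)$. In the next two subsections we assume that $s_*<\infty$ and show that the $S_s$ stay in a slab. By Lemma \ref{lm:defo} this is a contradiction. Constants may depend on $M$, $F_0$ and $s_*$, but not on $s$.

\subsection{Estimates away from the particles}

\paragraph{First properties.}

Write $S_s$ as the graph $t=u_s$ over $\Sigma$, and call $p_i$ its cone points. By Corollary \ref{cr:compare}, $u_s\geq0$ and $u_s$ increases with $s$. Since $F_0$ is admissible, Lemma \ref{lm:compare} shows that
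\begin{equation}\label{eq:speed}
\mbox{causal curves from $S_s$ to $S_{s'}$, for $s<s'$, have length at most } C(s'-s)~.
\end{equation}
By Corollary \ref{cr:tilt}(1), $v$ is uniformly bounded on $S_s\cap\{t\leq a\}$ for each $a$. There, $I$ is uniformly bi-Lipschitz to $g_0$, and $|\nabla t|$ is bounded. In particular the distance on $S_s$ between $\{t\leq1\}$ and $\{t\geq2\}$ is at least some $\delta_0\in(0,1)$.

The mean curvature is constant on $S_s\cap\{t\geq1\}$. So $|H|+|\nabla H|\leq C$ on all of $S_s$. By (\ref{eq:basic}), $K\geq-\kappa^2$ for a constant $\kappa$ with $\kappa^2\geq1+H^2$.

For $x\in S_s$, let $R(x)$ be the minimum of $1$ and of the distance on $S_s$ from $x$ to the cone points.

\begin{lemma}\label{lm:curv}
$|B|\leq C/R$ on $S_s$.
\end{lemma}

\begin{proof}
On $\{t\leq2\}$ this follows from the bound on $v$ and interior estimates, as in (\ref{eq:scale}).

If $t(x)\geq2$, the ball of radius $r=\delta_0R(x)/2$ about $x$ is smooth and has constant mean curvature. We use a cut-off argument of Cheng--Yau type \cite{CY}. Since $q$ is holomorphic, $\Delta\log k=2K\geq2(k^2-\kappa^2)$ where $k>0$. Let $d$ be the distance to $x$. As $K\geq-\kappa^2$, we have $\Delta d^2\leq C$ in the barrier sense. At a positive maximum of $k(r^2-d^2)$ we therefore get
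$$ 2(k^2-\kappa^2)\leq\frac{C}{r^2-d^2}+\frac{4d^2}{(r^2-d^2)^2}~. $$
So this maximum is at most $Cr$, and $k(x)\leq C/r$.
\end{proof}

\paragraph{Points far from the particles do not escape.}

\begin{lemma}\label{lm:thick}
For each $\delta>0$ there is $a(\delta)$ such that $R<\delta$ on $S_s\cap\{t\geq a(\delta)\}$, for all $s<s_*$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:curv}, there is $c_1>0$ with the following property. On $\{|r|\leq2c_1R\}$, the metric (\ref{eq:normal}) built from $S_s$ has horizontal part between $I/2$ and $2I$, and $|\bar\nabla\dr_r|\leq C/R$. Apply Lemma \ref{lm:lens} with $\psi=c_1\max(R-\eta,0)$, for $\eta>0$ arbitrarily small. It follows that, for some $c_0>0$:
\begin{quote}
$(*)$ For each non-singular $y\in S_s$, the exponential map of $M$ is defined, and avoids the singular lines, on the ball of radius $c_0R(y)$ in $T_yM$. Here $T_yM$ carries the Euclidean norm associated to $\nu(y)$.
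\end{quote}

Fix $s$ such that $s_*-s$ is small compared to $\delta$. The surfaces $S_{s'}$ with $s'\leq s$ lie in a slab. Consider $s'>s$ and $x\in S_{s'}$ with $R(x)\geq\delta$. Let $r=c_2\delta$, where $c_2$ is a small constant. By $(*)$ there is a local isometry from the cylinder $U_r$ to the non-singular part of $M$, sending the center to $x$ and $\dr_\sigma$ to $\nu(x)$. By Lemma \ref{lm:curv}, $S_{s'}$ lifts to a graph over the base of $U_r$, of height at most $Cr^2/\delta\leq r/200$.

Follow a vertical line from this graph towards the past. Its image in $M$, if prolonged, meets the Cauchy surface $S_s$. By (\ref{eq:speed}) it does so within length $C(s_*-s)\leq r/200$. So $S_s$ also lifts to a graph over the base, of height at most $r/100$. By Corollary \ref{cr:tilt}(2), this graph is uniformly space-like over $\{\rho\leq r/2\}$, with a bound independent of $\delta$ and $s$.

Let $y\in S_s$ be the image of its point on the axis. Then $R(y)\geq c_3\delta$ and $x=\exp_y\xi$ with $|\xi|\leq C(s_*-s)$, where $c_3$ and $C$ do not depend on $\delta$ or $s$. If $s$ was chosen close enough to $s_*$, then $x$ belongs to
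$$ \{\exp_y\xi~:~y\in S_s,\ R(y)\geq c_3\delta,\ |\xi|\leq c_0c_3\delta/2\}~. $$
By $(*)$ this is a compact subset of $M$. It does not depend on $s'$ or $x$.
\end{proof}

\subsection{Estimates at the particles}

\paragraph{Isolating a particle.}

We use the inequality of Fiala, Hartman \cite{Har}, and Shiohama and Tanaka, in the form recalled in \cite[Section 2]{BC}. Let $B_r$ be the balls about a point of a smooth complete surface, and let $A(r)$ be their area. For almost every $r$ such that $B_r$ is not the whole surface, $B_r$ has piecewise smooth boundary, of length $A'(r)$, and
\begin{equation}\label{eq:fiala}
A'(r)\leq\int_0^r\Big(2\pi\chi(B_\varrho)-\int_{B_\varrho}K\,da\Big)d\varrho~.
\end{equation}
The case of a closed surface reduces to that of an open one, by removing a point outside the ball and completing the metric near it.

The hypothesis of Proposition \ref{pr:main} gives $\delta\in(0,\delta_0)$, which we may take as small as we wish, with the following property. For $s$ close to $s_*$, the distance on $S_s$ from $p_i$ to $p_j$ exceeds $2\delta$ whenever $\theta_i+\theta_j>2\pi$ and $i\neq j$.

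\begin{lemma}\label{lm:disk}
If $\delta$ is small enough, there is $r_0>0$ such that, for each $i$ and each $s$ close to $s_*$, $S_s$ contains a closed disk $D_s$ with
$$ B(p_i,r_0)\subset D_s\subset B(p_i,\delta) $$
which contains no cone point other than $p_i$.
\end{lemma}

\begin{proof}
We first smooth the cone points. Near each of them $I=e^{2w}|dz|^2$, with $w\to+\infty$ at $0$. Replace $w$ by $\omega(w)$, where $\omega$ is concave, is the identity on $(-\infty,N]$, and is constant on $[N+1,\infty)$. Let $\eta>0$. For $N$ large this gives a smooth metric $I'\leq I$, equal to $I$ outside disks $U_j\ni p_j$ of diameter and area at most $\eta$. Its curvature satisfies
$$ K'\geq-e^2\kappa^2~,\qquad\int_{U_j}K'da'\geq2\pi-\theta_j-\eta~. $$
Distances and areas for $I$ and $I'$ differ by at most $n\eta$.

Let $B_r$ be the $I'$-balls about $p_i$. By Bishop's inequality, $A(r)\leq Cr^2$ for $r\leq1$. By (\ref{eq:chi}) and the Gauss--Bonnet formula, the total area is bounded below. So, if $\delta$ is small, $B_{2\delta}$ is not the whole surface.

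There is thus a minimizing path of length $\delta/2$ in $(S_s,I)$ starting from $p_i$. Some point $x$ of this path has $R(x)\geq\delta/8n$. By Lemma \ref{lm:thick}, $x$ lies in a fixed slab, where $I$ is uniformly bi-Lipschitz to $g_0$. So the ball of radius $\delta/4$ about $x$ has area bounded below. For $\eta$ small we obtain
\begin{equation}\label{eq:noncollapse}
A(7\delta/8)\geq A_0>0~,
\end{equation}
with $A_0$ independent of $s$ and $\eta$.

The integrand in (\ref{eq:fiala}) is always at most $2\pi+CA(\varrho)$. The radii $\varrho$ for which $\dr B_\varrho$ meets some $U_j$ form a set of measure at most $n\eta$. Consider almost any other radius $\varrho\leq7\delta/8$. If $B_\varrho$ is not a disk, then $\chi(B_\varrho)\leq0$. If $B_\varrho$ contains $U_j$ for some $j\neq i$, then $\theta_i+\theta_j\leq2\pi$, so $U_i$ and $U_j$ carry total curvature at least $2\pi-2\eta$. In both cases the integrand is at most $2\eta+CA(\varrho)$.

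Suppose that one of these two cases occurs for almost all such radii in $(r_0,7\delta/8)$. Then (\ref{eq:fiala}) gives $A'(r)\leq C(r_0+\eta)+C\int_0^rA$, and Gronwall's lemma gives $A(7\delta/8)\leq C(r_0+\eta)$. For $r_0$ and $\eta$ small this contradicts (\ref{eq:noncollapse}). So some $B_\varrho$ with $r_0<\varrho<7\delta/8$ is a disk containing no other cone point, and we take it as $D_s$.
\end{proof}

\paragraph{The particles do not escape.}

Let $u_*=\lim_{s\to s_*}u_s:\Sigma\to[0,\infty]$. For each $a$ the functions $\min(u_s,a)$ are equi-Lipschitz, so they converge uniformly and $u_*$ is continuous. By interior estimates, the convergence is smooth on compact subsets of $\{u_*<\infty\}\setminus P$, and the limit graph is space-like there.

\begin{lemma}\label{lm:particle}
$u_*(x_i)<\infty$ for each $i$.
\end{lemma}

\begin{proof}
Suppose that $u_*(x_i)=\infty$. For $s$ close to $s_*$ we have $t(p_i)\geq2$. Since $\delta<\delta_0$, the mean curvature is constant on $D_s$. We identify $S_s$ with $\Sigma$ by projection.

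Let $a>a(r_0/4n)+1$ be a regular value of $u_*$ which is not in $u_*(P)$. Let $\Omega$ be the component of $\{u_*>a\}$ containing $x_i$. For $s$ close to $s_*$ we have $u_s>a-1$ on $\overline\Omega$. By Lemma \ref{lm:thick}, the connected set $\overline\Omega$ is covered by the balls of radius $r_0/4n$ about the cone points. So it lies in $B(p_i,r_0)\subset D_s$. One of its finitely many boundary curves therefore bounds a disk $D$ with $\Omega\subset D\subset D_s$. We choose a sequence $s\to s_*$ along which $D$ is the same. Near $\dr D$, the forms $I$ and $\II$ converge smoothly.

For each $s$ in the sequence, let $z$ be a conformal map from $D$ to the closed unit disk with $z(p_i)=0$. The function $-\log|z|$ is positive and harmonic on a fixed collar of $\dr D$. It vanishes on $\dr D$ and has flux $2\pi$. By the Harnack inequality, it is comparable on a parallel curve to a single number. Comparing with the harmonic measure of that curve shows that its gradient on $\dr D$ is comparable to the same number. The flux then bounds this gradient above and below. So, in the notation of (\ref{eq:conf}), $|\varphi|$ and $|q|$ are uniformly bounded on $\{|z|=1\}$.

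The function $zq$ is holomorphic, so $|zq|\leq C$ on the disk. By (\ref{eq:gauss}), for a suitable $C$:
\begin{itemize}
\item $\varphi-C|z|^{2-2\beta}$ is superharmonic on $\{\varphi<0\}$;
\item $\varphi+C|z|^{2\beta}$ is subharmonic on $\{\varphi>0\}$.
\end{itemize}
Since $\varphi$ is continuous at $0$, the maximum principle gives a uniform bound on $|\varphi|$.

By Lemma \ref{lm:graph}, a neighbourhood of $p_i$ in $S_s$ is a graph over $\{\rho<r_1\}$ in $AdS^3_{\theta_i}$, with $V|\nabla u|\leq1/2$ and $r_1$ independent of $s$. Apply Lemma \ref{lm:lens} with vertical coordinate $\sigma-u$ and $\psi=\frac14\max(r_1/2-\rho,0)$. It shows that the singular line continues in $M$ for a length $r_1/8$ in the future of $S_s$.

Fix $s$ in the sequence with $C(s_*-s)<r_1/8$, where $C$ is the constant in (\ref{eq:speed}). All later surfaces meet the line inside this compact segment. This contradicts $u_*(x_i)=\infty$.
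\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
By Lemma \ref{lm:particle} the cone points of the $S_s$ stay in a slab. Since $|\nabla t|$ is bounded on slabs, balls of a fixed radius about them stay in a slab too. By Lemma \ref{lm:thick}, so does the rest of $S_s$. Lemma \ref{lm:defo} then extends the family beyond $s_*$. Hence $s_*=\infty$.
\end{proof}

\subsection{Foliations and convexity}

\begin{thm}\label{tm:foliation}
For any $M\in\cM_{g,n}(\theta)$, the following are equivalent.
\begin{enumerate}
\item $M$ contains a CMC-$H$ surface for every $H\in\R$.
\item No two singular lines collide.
\item No two singular lines with $\theta_i+\theta_j>2\pi$ collide.
\end{enumerate}
When they hold, the CMC surfaces foliate $M$.
\end{thm}

\begin{proof}
Assume (1). By Corollary \ref{cr:compare}, regular Cauchy surfaces with bounded mean curvature lie between two CMC surfaces. If $|\nabla H|$ is also bounded, Corollary \ref{cr:tilt}(1) shows that their metrics are uniformly bi-Lipschitz to $g_0$. This gives (2), and (2) implies (3).

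Assume (3), and let $H_0\in\R$. Apply Proposition \ref{pr:main} to $M$ and to its time reverse. We obtain regular Cauchy surfaces $S^\pm$ with $H=F_0\mp s$, for some $s>\Lambda+|H_0|$. They are barriers for $H_0$, and $S^-$ lies strictly in the past of $S^+$ by Corollary \ref{cr:compare}. So Proposition \ref{pr:barrier} gives (1).

The CMC surfaces are disjoint and ordered by Corollary \ref{cr:compare}, and they depend differentiably on $H$ by Lemma \ref{lm:defo}. Each level set of $t$ has bounded mean curvature, so it lies between two of them. Hence they cover $M$. Their normal velocity $f\geq0$, for decreasing $H$, solves $\Delta f=(|B|^2+2)f-2$. So it does not vanish outside the singular lines, and the surfaces form a foliation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:convex}]
By Theorem \ref{tm:foliation}, $M$ contains a maximal surface $S$. We now argue as in \cite{KS}. Since the angles are less than $\pi$, $k\to0$ at the cone points. The equation $\Delta\log k=2(k^2-1)$ and the strong maximum principle give $\sup k<1$.

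So (\ref{eq:normal}) is non-degenerate for $|r|<\pi/4+\epsilon$, for some $\epsilon>0$. It is a cone metric: near a cone point $B\to0$, so the normal exponential map of $S$ in $AdS^3_\theta$ is a local homeomorphism. This metric is globally hyperbolic, so it embeds in $M$ by Theorem \ref{tm:ext}. The surfaces $\{r=\pm\pi/4\}$ are orthogonal to the singular lines, with shape operators $\mp(E\pm B)^{-1}(E\mp B)$. These operators are definite, so the surfaces are strictly convex.
\end{proof}

\section{Colliding particles}

In this section we assume that $\theta_1+\theta_2>2\pi$. The examples are obtained by a simple case of the surgery in \cite{BBS1}.

\paragraph{A particle which splits in two.}

Choose $0<\vartheta<\theta_1+\theta_2-2\pi$. Inequality (\ref{eq:chi}) still holds for the angles $\vartheta,\theta_3,\dots,\theta_n$, so $\Sigma$ has a hyperbolic metric $h_0$ with these cone angles. Let $M_0$ be $\Sigma\times(-\pi/2,\pi/2)$ with the metric $-dt^2+\cos^2(t)h_0$. From now on $t$ denotes this coordinate. Its level sets have $H=-\tan t$. Let $o$ be the point at time $t_0$ on the line of angle $\vartheta$.

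Near $o$, $M_0$ is the double of a wedge $W\subset AdS^3$ of angle $\vartheta/2$. In the hyperbolic plane of future unit vectors at $o$, the wedge cuts out a sector whose vertex $e$ is the direction of the line. The three angles $\vartheta/2$, $\pi-\theta_1/2$ and $\pi-\theta_2/2$ have sum less than $\pi$. So there is a triangle $ee_1e_2$ with these angles, with $e_1$ and $e_2$ on the two sides of the sector.

Let $Q\subset W$ be the cone of future geodesics from $o$ with directions in this triangle. It is cut off from $W$ by a time-like plane $\Pi$. The closure of $W\setminus Q$ is a convex trihedral angle, with dihedral angles $\vartheta/2$, $\theta_1/2$ and $\theta_2/2$.

In $\{t<t_0+\epsilon\}$, remove $Q$ from both copies of $W$ and glue the two new faces together. Here $\epsilon$ is small, and can be chosen uniformly for $t_0$ in a compact interval. Finally remove the causal past of $o$. We obtain an AdS cone-manifold $N$ with angles $\theta_1,\dots,\theta_n$, whose first two singular lines $\ell_1,\ell_2$ are rays issued from the missing point $o$.

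The function $t$ is still defined on $N$. For $t_0<t_1<t_0+\epsilon$, its level set $\Sigma_{t_1}$ is a Cauchy surface, with a corner along the glued face. Let $M\in\cM_{g,n}(\theta)$ be the GHMC extension of $N$.

\begin{lemma}\label{lm:decay}
The surface $\Sigma_{t_1}$ is a future barrier for $-\tan t_1$. Every CMC surface in $M$ has $H<-\tan t_0$.
\end{lemma}

\begin{proof}
For $\epsilon$ small, $\dr_t$ is transverse to $\Pi$ and points into $Q$. So each point $y\in N$ with $t(y)>t_1$ is joined to $\Sigma_{t_1}$ by a $t$-line of length $t(y)-t_1$, whose foot is not on the glued face. All other causal curves from $\Sigma_{t_1}$ to $y$ are shorter. So every maximizing curve from $\Sigma_{t_1}$ starts away from the glued face, which proves the first point.

Let $S$ be a CMC surface with $H\geq-\tan t_0$. By Lemma \ref{lm:compare}, it lies in the closed past of every $\Sigma_{t_1}$. It meets all the singular lines of $M$. So the rays $\ell_1$ and $\ell_2$ have past endpoints $o_1$ and $o_2$ in $M$, which lie on two distinct singular lines.

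Each point of $\ell_2$ is in the future of all points of $\ell_1$ close enough to $o$, by convexity of the trihedral angle. The causal relation of $M$ is closed, so $o_2$ is in the causal future of $o_1$. By symmetry $o_1$ is in the causal future of $o_2$. Thus $o_1=o_2$, a contradiction.
\end{proof}

\paragraph{A maximal surface without a foliation.}

\begin{lemma}\label{lm:nofoliation}
If $t_0=-\epsilon/2$, then $M$ contains a maximal surface but is not foliated by CMC surfaces.
\end{lemma}

\begin{proof}
We construct past barriers close to $\{t=t_0\}$. Use the coordinates $(\rho,\phi,\sigma)$ of $AdS^3_\vartheta$ centered at $o$. For a graph $u(\rho)$, equation (\ref{eq:basic}) reads
$$ \Psi'=H\,(\sinh^2\rho)'~,\qquad\mbox{where}\quad\Psi=\frac{V^2u'\sinh\rho}{\sqrt{1-V^2u'^2}}~. $$
Any $\Psi$ determines a space-like graph up to a vertical translation, and $u'$ is an increasing Lipschitz function of $\Psi/\sinh\rho$.

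The level set $\{t=t_1\}$ has $\Psi=H_1\sinh^2\rho$, where $H_1=-\tan t_1$, and $u(0)=t_1-t_0$. The set of points at distance $s$ in the future of $o$ has $\Psi=\cot(s)\sinh^2\rho$ and $u(0)=s$. This second surface is orthogonal to $\Pi$ and to the two new lines, so it remains regular after the surgery. For small $s$, the rotations of $Q$ about the axis meet it only inside $\{\rho<As\}$, for some fixed $A$.

Let $\Psi_s$ be a smooth non-decreasing function, equal to $(\cot s-H_1)\sinh^2\rho$ for $\rho\leq As$, and to a constant $O(s)$ for $\rho\geq2As$. Let $\xi\geq0$ be a fixed cut-off function of $\rho$, equal to $1$ near $0$. Consider the graph with
$$ u(0)=s~,\qquad\Psi=H_1\sinh^2\rho+\xi\Psi_s~. $$
It has $H\geq H_1-O(s)$. Its slope exceeds that of $\{t=t_1\}$ by a non-negative amount, which is $O(\min(\rho/s,s/\rho))$ and has integral $O(s|\log s|)$. By the intermediate value theorem there is $t_1>t_0$, with $t_1-t_0=O(s|\log s|)$, for which the two graphs coincide outside the support of $\xi$. We extend our graph by $\{t=t_1\}$.

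This surface is space-like and passes through the future of $o$, so it avoids the causal past of $o$. Being rotationally symmetric, it crosses only once the time-like boundary of the union of the rotations of $Q$. So it meets $Q$ only where $\rho<As$. It therefore defines a regular Cauchy surface $S^s\subset N$. As $s\to0$, $t\to t_0$ uniformly on $S^s$, and $H\geq-\tan t_0-o(1)$.

For $s$ small, $S^s$ is a past barrier for $0$. It lies strictly in the past of $\Sigma_0$, which is a future barrier for $0$. By Proposition \ref{pr:barrier}, $M$ contains a maximal surface.

By Lemma \ref{lm:decay}, any CMC surface has $H<-\tan t_0$. By Corollary \ref{cr:compare}, it lies in the future of $S^s$ for all small $s$. So no CMC surface meets the non-empty open set $N\cap\{t<t_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Uniqueness is Corollary \ref{cr:compare}, and the parameterization is Theorem \ref{tm:param} with $H=0$. If (1) holds, there is no pair with $\theta_i+\theta_j>2\pi$. Theorem \ref{tm:foliation} then gives (2), (3) and the last assertion. If (1) fails, Lemma \ref{lm:decay} with $t_0>0$ shows that (2) fails, and Lemma \ref{lm:nofoliation} shows that (3) fails.
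\end{proof}

\end{document}
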